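\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mca}[1]{\mathcal{#1}}

\title{A short proof of the Bridgeland stability of Gieseker stable sheaves on K3 surfaces, and of two applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawatani found explicit regions of Bridgeland stability conditions on a projective K3 surface in which a given Gieseker stable sheaf, or $\mu$-stable vector bundle, is stable. We derive all cases of his theorem, with the same constants, from one inequality applied to a destabilizing object of least rank. The proof uses no Harder--Narasimhan or Jordan--H\"older filtrations and no walls, and it needs no assumption on the first Chern class or the $B$-field. We also give direct proofs of his two applications.
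\end{abstract}

\tableofcontents

\section{Introduction}

Bridgeland introduced stability conditions on triangulated categories in \cite{Bri}. In \cite{Bri2} he constructed a family $\sigma_{(\beta,\omega)}=(\mca A,Z)$ of them on the derived category $D(X)$ of a projective K3 surface $X$, and showed that for large $\omega$ they recover twisted Gieseker stability. Kawatani \cite{Kaw} gave an explicit bound on $\omega$ beyond which a classically stable sheaf is $\sigma_{(\beta,\omega)}$-stable.

Our main goal is a simpler proof of this result, which consists of Theorems 4.4 and 4.10 of \cite{Kaw} and their refinements for Picard number one, Corollaries 4.5 and 4.11. It reads as follows. Let $L$ be an ample line bundle, let $\beta$ and $\omega$ be real multiples of $L$, and let $E$ be a torsion free sheaf of rank $r$ with $c_1(E)\in\bb ZL$. Put $d=(c_1(E)-r\beta)L$. Suppose that $d>0$ and $E$ is Gieseker stable, or that $d<0$ and $E$ is $\mu$-stable and locally free. Then $E$ is $\sigma_{(\beta,\omega)}$-stable as soon as
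\[
|d|\Bigl(1+\max\Bigl\{\frac{v(E)^2}{2r},0\Bigr\}\Bigr)\le\frac{\omega^2}{2}.
\]
If $\NS(X)=\bb ZL$, the left hand side may be divided by $L^2$. This is Corollary \ref{cor:main} below. It is a special case of Theorem \ref{thm:main}, where $\beta$ and $c_1(E)$ are arbitrary.

Let us compare the two proofs. Kawatani starts from a destabilizing object $A$ which is itself $\sigma_{(\beta,\omega)}$-stable. Its existence rests on the Harder--Narasimhan property and on local finiteness, which for real $(\beta,\omega)$ come from the deformation arguments of \cite{Bri2}. He then estimates the phase of $A$ case by case, according to the sign of $d$, the value of $v(E)^2$ and the Picard number. We make two changes.

First, we take $A$ of least rank. The kernel-and-image argument familiar from Schur's lemma shows that $A$ is a simple sheaf, and no stability of $A$ is needed. As a result the proof uses only that $\mca A$ is the heart of a $t$-structure and that $Z$ is a stability function on it.

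Second, instead of comparing phases we subtract from the class of $A$ the real multiple of the class of $E$ which has the same twisted degree. Whatever the sign of $d$, the difference has rank $\rho\ge0$, and stability means that its central charge is positive. So subobjects for $d>0$ and quotients for $d<0$ obey the same inequality, namely (\ref{eq:key}). It replaces Lemmas 4.2 and 4.8 and Corollaries 4.3 and 4.9 of \cite{Kaw}, each of which has two cases.

The remaining ingredients are not new. The cohomology sequence of a subobject is used in \cite[Proposition 14.2]{Bri2} and \cite[Lemmas 4.1 and 4.7]{Kaw}. The idea of combining Mukai's inequality $v(A)^2\ge-2$, the Hodge index theorem and the integrality of degrees is taken from \cite{Kaw}, and our function $N$ is a normalized version of the function $N_{A,E}$ there. Related comparisons of the two notions of stability are due to Minamide, Yanagida and Yoshioka \cite[Section 2]{MYY}, Bayer and Macr\`i \cite[Section 9]{BM}, who build on \cite{Kaw}, and Yoshioka \cite[Section 3]{Yos2}. For arbitrary surfaces, Lo and Qin \cite{LQ} and Maciocia \cite{Mac} obtain bounds by studying walls. We use none of these results.

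Our other goal is to shorten the two applications in \cite{Kaw}. The first, \cite[Theorem 5.4]{Kaw}, concerns two-dimensional fine moduli spaces on a K3 surface of Picard number one. They parametrize $\mu$-stable vector bundles unless the rank is a square. The original proof uses Bridgeland's description of the boundary of the geometric chamber $U(X)$. In Theorem \ref{thm:moduli} we use only the classical methods of Mukai \cite{Muk} and Yoshioka \cite{Yos}.

The second, \cite[Theorem 6.7]{Kaw}, says that an equivalence preserving the geometric chambers is composed of an isomorphism, a line bundle twist and a shift. In Theorem \ref{thm:equiv} we deduce it from the stability of line bundles and Serre duality, without spherical twists or large volume limits.

\section{Review of stability for sheaves}

Let $X$ be a projective K3 surface over $\bb C$. We fix an ample line bundle $L$ and a class $\beta\in\NS(X)_{\bb R}$. The Mukai vector of $F\in D(X)$ is $v(F)=ch(F)\sqrt{td_X}=r_F\oplus\delta_F\oplus s_F$, and the Mukai pairing is
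\[
\langle v(F),v(G)\rangle=\delta_F\delta_G-r_Fs_G-r_Gs_F=-\chi(F,G).
\]
A sheaf $F$ is \emph{simple} if $\Hom(F,F)=\bb C$. In that case Serre duality gives Mukai's inequality $v(F)^2=\dim\Ext^1(F,F)-2\ge-2$.

We shall use the additive functions
\[
d_F:=(\delta_F-r_F\beta)L,\qquad t_F:=s_F-\delta_F\beta+r_F\frac{\beta^2}{2},
\]
and, when $r_F>0$, the number
\begin{equation}\label{eq:e}
e_F:=\frac{d_F^2}{2L^2r_F}-t_F.
\end{equation}
Since $v(F)^2=(\delta_F-r_F\beta)^2-2r_Ft_F$, the Hodge index theorem gives
\begin{equation}\label{eq:hodge}
e_F\ge\frac{v(F)^2}{2r_F},\quad\text{with equality if }\delta_F-r_F\beta\in\bb RL.
\end{equation}
In particular $e_F\ge-1$ for every simple sheaf $F$ of positive rank.

\begin{dfn}
Let $E\neq0$ be a torsion free sheaf. It is \emph{$\mu$-stable} (resp.\ \emph{$\mu$-semistable}) if $d_A/r_A<d_E/r_E$ (resp.\ $\le$) for all subsheaves $A$ with $0<r_A<r_E$. It is \emph{$\beta$-twisted stable} \cite{MW} if
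\[
\Bigl(\frac{d_A}{r_A},\frac{t_A}{r_A}\Bigr)<\Bigl(\frac{d_E}{r_E},\frac{t_E}{r_E}\Bigr)
\]
in the lexicographic order for all subsheaves $0\ne A\subsetneq E$.
\end{dfn}

A $\mu$-stable sheaf is $\beta$-twisted stable, and a $\beta$-twisted stable sheaf is $\mu$-semistable. For $\beta\in\bb RL$, twisted stability is Gieseker stability with respect to $L$.

\section{Review of Bridgeland's construction}

Let $\omega$ be a real ample class. Let $\mca T$ consist of the sheaves all of whose nonzero torsion free quotients $Q$ satisfy $(\delta_Q-r_Q\beta)\omega>0$. Let $\mca F$ consist of the torsion free sheaves all of whose subsheaves $K$ satisfy $(\delta_K-r_K\beta)\omega\le0$. Then
\[
\mca A=\{F\in D(X)\mid H^{-1}(F)\in\mca F,\ H^0(F)\in\mca T,\ H^i(F)=0\text{ for }i\ne-1,0\}
\]
is the heart of a bounded $t$-structure. Put $Z(F)=\langle\exp(\beta+\sqrt{-1}\omega),v(F)\rangle$ and $\sigma_{(\beta,\omega)}=(\mca A,Z)$.

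Let $V(X)$ be the set of those $\sigma_{(\beta,\omega)}$ for which $Z(w)\notin\bb R_{\le0}$ for all Mukai vectors $w$ of positive rank with $w^2=-2$. For $\sigma\in V(X)$ the map $Z$ is a \emph{stability function} \cite[Lemma 6.2]{Bri2}. This means that each nonzero $F\in\mca A[k]$ has a \emph{phase} $\phi(F)\in(k,k+1]$ with
\[
Z(F)\in\bb R_{>0}\exp(\sqrt{-1}\pi\phi(F)).
\]
Such an $F$ is \emph{$\sigma$-stable} if its nonzero proper subobjects in $\mca A[k]$ have smaller phase, or equivalently if its nonzero proper quotients have larger phase. Allowing equality defines \emph{$\sigma$-semistability}.

We shall work with $\omega=yL$, $y>0$. Then $d\le0$ on $\mca F$, $d\ge0$ on $\mca T$ and on $\mca A$, and
\begin{equation}\label{eq:Z}
Z(F)=\frac{\omega^2}{2}r_F-t_F+\sqrt{-1}\,y\,d_F.
\end{equation}

Section \ref{sec:main} needs nothing more. In Section \ref{sec:second} we also use that the elements of $V(X)$ are stability conditions for which all point sheaves $\mca O_p$ are stable of phase $1$ \cite[Sections 6, 10 and 11]{Bri2}. Hence the point sheaves are stable with a common phase for each element of $U(X):=V(X)\cdot\widetilde{GL}{}^+(2,\bb R)$. Both applications end with the following standard fact.

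\begin{prop}[{\cite[Corollary 5.23]{Huy}}]\label{prop:points}
Let $\Psi:D(Y)\to D(X)$ be an equivalence between the derived categories of smooth projective varieties which takes every point sheaf to a point sheaf. Then $\Psi\cong M\otimes f_*(-)$ for an isomorphism $f:Y\to X$ and a line bundle $M$ on $X$.
\end{prop}

\section{Bridgeland stability of classically stable sheaves}\label{sec:main}

In this section we prove the main theorem. Fix $\sigma=\sigma_{(\beta,\omega)}\in V(X)$ with $\omega=yL$, and a torsion free sheaf $E$ satisfying one of the following:
\begin{itemize}
\item[$(+)$] $d_E>0$ and $E$ is $\beta$-twisted stable;
\item[$(-)$] $d_E<0$ and $E$ is $\mu$-stable and locally free.
\end{itemize}
Put $\mca B=\mca A$ in case $(+)$ and $\mca B=\mca A[-1]$ in case $(-)$, so that $E\in\mca B$. By a \emph{test object} we mean a nonzero proper subobject of $E$ in $\mca B$ in case $(+)$, and a nonzero proper quotient of $E$ in $\mca B$ in case $(-)$. Define real valued additive functions on $D(X)$ by
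\[
\theta_F:=\frac{d_F}{d_E},\qquad\rho_F:=r_F-\theta_Fr_E,\qquad N_F:=Z(F)-\theta_FZ(E).
\]
The imaginary part of $Z(A)/Z(E)$ has the sign of $-d_EN_A$. So in both cases, \emph{$E$ is $\sigma$-stable if and only if $N_A>0$ for every test object $A$.}

\begin{lem}\label{lem:test}
Every test object $A$ is a torsion free sheaf with $0\le\theta_A\le1$ and $\rho_A\ge0$. If $\rho_A=0$ then $N_A>0$.
\end{lem}

\begin{proof}
The function $\theta$ is nonnegative on $\mca B$ and $\theta_E=1$, so $0\le\theta_A\le1$. For the rest we take cohomology sheaves of the short exact sequence in $\mca B$ defining $A$.

In case $(+)$ we find that $A$ is a sheaf and get an exact sequence $0\to K\to A\to I\to0$ with $K\in\mca F$ and $I\subset E$. Thus $A$ is torsion free. We have $\rho_K\ge r_K$ because $d_K\le0$, and $\rho_I\ge0$ because $E$ is $\mu$-semistable. Hence $\rho_A\ge0$. If $\rho_A=0$, then $K=0$ and $A$ is a proper subsheaf of $E$ of the same slope. In that case $N_A=r_A(t_E/r_E-t_A/r_A)>0$ by (\ref{eq:Z}) and twisted stability.

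In case $(-)$ we find that $A$ is a sheaf in $\mca F$, hence torsion free, and get an exact sequence $0\to K\to E\to A\to T\to0$ with $T\in\mca T$. We have $\rho_K\le0$ because $E$ is $\mu$-stable, and $\rho_T=r_T+r_Ed_T/|d_E|\ge0$. Hence $\rho_A=\rho_T-\rho_K\ge0$. Suppose that $\rho_A=0$. Then $r_T=d_T=0$, so $T$ has finite length. Also $\rho_K=0$ and $r_K=r_E-r_A<r_E$, so $K=0$ by $\mu$-stability. As $E$ is locally free, $\Ext^1(T,E)=H^1(X,E^\vee\otimes T)^*=0$. So $T$ is a summand of the torsion free sheaf $A$, and $T=0$. Then $A=E$, which is excluded.
\end{proof}

\begin{thm}\label{thm:main}
Let $m$ be the positive generator of the group $\{\delta L\mid\delta\in\NS(X)\}\subset\bb Z$. If $E$ satisfies $(+)$ or $(-)$ and
\begin{equation}\label{eq:bound}
\frac{|d_E|}{m}\bigl(1+\max\{e_E,0\}\bigr)\le\frac{\omega^2}{2},
\end{equation}
then $E$ is $\sigma$-stable.
\end{thm}

\begin{proof}
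If not, let $A$ be a test object of least rank with $N_A\le0$.

We claim that $A$ is simple. Otherwise, factoring the minimal polynomial of a nonscalar endomorphism gives nonzero endomorphisms $f,g$ of $A$ with $fg=gf=0$. The kernel, image and cokernel of $f$ in $\mca B$ are then nonzero. So the class of $A$ is the sum of the classes of two test objects: the kernel and the image in case $(+)$, the image and the cokernel in case $(-)$. Both have positive rank by Lemma \ref{lem:test}, and one of them has $N\le0$. This contradicts the choice of $A$. Thus $A$ is simple, and $e_A\ge-1$.

By Lemma \ref{lem:test} we have $\rho_A>0$. Since $d_E\rho_A=(r_A\delta_E-r_E\delta_A)L$ is a multiple of $m$, it follows that $\rho_A\ge m/|d_E|$. Now (\ref{eq:e}) and (\ref{eq:Z}) give
\begin{equation}\label{eq:key}
0\ \ge\ N_A=\Bigl(\frac{\omega^2}{2}\rho_A+e_A-\theta_Ae_E\Bigr)+\theta_A\,\frac{d_E^2\,\rho_A}{2L^2r_Ar_E}.
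\end{equation}
The bracket is nonnegative, because (\ref{eq:bound}) and $0\le\theta_A\le1$ give
\[
\frac{\omega^2}{2}\rho_A\ge1+\max\{e_E,0\}\ge-e_A+\theta_Ae_E.
\]
The last term of (\ref{eq:key}) is a positive multiple of $\theta_A\ge0$. Hence $\theta_A=N_A=0$, that is, $Z(A)=0$. This is impossible for a nonzero object of $\mca B$.
\end{proof}

\begin{cor}[{\cite[Theorems 4.4, 4.10 and Corollaries 4.5, 4.11]{Kaw}}]\label{cor:main}
Let $\sigma_{(\beta,\omega)}\in V(X)$ with $\beta,\omega\in\bb RL$, and let $E$ be a torsion free sheaf with $\delta_E\in\bb ZL$. Assume that $E$ is Gieseker stable with $\delta_EL>r_E\beta L$, or that $E$ is $\mu$-stable and locally free with $\delta_EL<r_E\beta L$. Then $E$ is $\sigma_{(\beta,\omega)}$-stable in each of the following cases:
\begin{itemize}
\item[$(1)$] $v(E)^2=-2$ and $|\delta_EL-r_E\beta L|\le\omega^2/2$;
\item[$(2)$] $v(E)^2\ge0$ and $|\delta_EL-r_E\beta L|\bigl(\frac{v(E)^2}{2r_E}+1\bigr)\le\omega^2/2$.
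\end{itemize}
If $\NS(X)=\bb ZL$, these lower bounds for $\omega^2/2$ may be divided by $L^2$.
\end{cor}

\begin{proof}
Here twisted stability is Gieseker stability, and $e_E=v(E)^2/2r_E$ by (\ref{eq:hodge}). We always have $m\ge1$, and $m=L^2$ if $\NS(X)=\bb ZL$.
\end{proof}

\begin{ex}
Let $\NS(X)=\bb ZL$, $E=L$ and $\beta=xL$ with $x<0$ irrational. Then (\ref{eq:bound}) reads $1-x\le\omega^2/2$. A nonzero section of $L$ makes $A=\mca O_X$ a test object, and the identity in (\ref{eq:key}) becomes
\[
N_A=\frac{1}{1-x}\Bigl(\frac{\omega^2}{2}-1+\frac{x(x-1)L^2}{2}\Bigr).
\]
Letting $x$ tend to $0$, we see that the left hand side of (\ref{eq:bound}) cannot be multiplied by any constant smaller than $1$.
\end{ex}

\section{The first application}\label{sec:first}

In this section $\NS(X)=\bb ZL$, and we reprove \cite[Theorem 5.4]{Kaw}. The exceptional sheaves in the next proposition go back to Mukai \cite[Section 3]{Muk}. Their Mukai vectors appear in Yoshioka's classification of moduli spaces without locally free members \cite{Yos}.

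We use two standard facts about sheaves on a surface (see \cite{HL}). A nonzero map between $\mu$-stable vector bundles of equal slope is an isomorphism. Every $\mu$-semistable torsion free sheaf $F$ has a nonzero map
\begin{equation}\label{eq:hull}
F\twoheadrightarrow Q\hookrightarrow Q^{\vee\vee}
\end{equation}
to a $\mu$-stable vector bundle of the same slope; here $Q$ is a torsion free quotient of that slope and of least positive rank.

\begin{prop}\label{prop:exc}
Let $v$ be a primitive Mukai vector of rank $r>0$ with $v^2=0$. Suppose that some Gieseker stable sheaf $E$ with $v(E)=v$ is not a $\mu$-stable vector bundle. Then there is a spherical vector bundle $S$ with $r=r_S^2$ such that every Gieseker stable sheaf $F$ with $v(F)=v$ is the kernel of the evaluation map $\Hom(S,\mca O_p)\otimes S\to\mca O_p$ for some $p\in X$.
\end{prop}

\begin{proof}
Let $E\twoheadrightarrow Q\hookrightarrow S=Q^{\vee\vee}$ be as in (\ref{eq:hull}). By Gieseker stability $s_E/r\le s_Q/r_Q\le s_S/r_S$, and one inequality is strict because $E\not\cong S$. Since $\delta_S/r_S=\delta_E/r$, we get $v(S)^2/r_S^2<v^2/r^2=0$. As $S$ is simple and the pairing is even, $v(S)^2=-2$ and $S$ is spherical.

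Write $v(S)=q\oplus nL\oplus s_S$ and $u=0\oplus0\oplus1$. From $qs_S-n^2L^2/2=1$ we see that $q$ and $n$ are coprime. So $v=a\,v(S)-bu$ with integers $a>0$ and $b$. Then $0=v^2=-2a^2+2abq$ gives $a=bq$, and $b=1$ because $v$ is primitive. Hence
\[
v=q\,v(S)-u,\qquad r=q^2.
\]

Now let $F$ be Gieseker stable with $v(F)=v$. The reduced Hilbert polynomial of $S$ exceeds that of $F$, so $\Ext^2(F,S)=\Hom(S,F)^*=0$. Therefore $\dim\Hom(F,S)\ge\chi(F,S)=q$. Choose $h:F\to S^{\oplus q}$ with linearly independent components.

Suppose that the cokernel of $h$ has positive rank. Its torsion free quotient is $\mu$-semistable of the same slope as $S$, since this holds for $F$ and $S^{\oplus q}$. By (\ref{eq:hull}) we obtain a nonzero map $g:S^{\oplus q}\to S'$ with $gh=0$, where $S'$ is a $\mu$-stable bundle of that slope. Then $S'\cong S$, and $gh=0$ is a nontrivial linear relation among the components of $h$, a contradiction.

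So $h$ is generically surjective, and it is injective because the ranks agree. Its cokernel has Mukai vector $u$ and is therefore a point sheaf $\mca O_p$. Finally $\Hom(S,F)=0$ shows that $\Hom(S,S^{\oplus q})\to\Hom(S,\mca O_p)$ is injective, hence bijective. This identifies $S^{\oplus q}\to\mca O_p$ with the evaluation map.
\end{proof}

For a spherical bundle $S$, the spherical twist $T_S$ is the autoequivalence of $D(X)$ taking $F$ to the cone of $\mathbf R\!\Hom(S,F)\otimes S\to F$ \cite{ST}. The kernel in Proposition \ref{prop:exc} is thus $T_S(\mca O_p)[-1]$.

\begin{thm}\label{thm:moduli}
Let the K3 surface $Y$ be a fine moduli space of Gieseker stable sheaves of rank $r>0$ on $X$, and let $\Phi:D(Y)\to D(X)$ be the equivalence given by a universal family. Then one of the following holds.
\begin{itemize}
\item[$(a)$] All sheaves parametrized by $Y$ are $\mu$-stable and locally free.
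\item[$(b)$] The rank $r$ is a square. No sheaf parametrized by $Y$ is locally free, and none is $\mu$-stable unless $r=1$. Moreover $\Phi\cong T_S(M\otimes f_*(-))[-1]$ for a spherical vector bundle $S$, a line bundle $M$ and an isomorphism $f:Y\to X$.
\end{itemize}
\end{thm}

\begin{proof}
For $z\in Y$ the vector $v(\Phi(\mca O_z))$ is isotropic and primitive, because $\chi(\mca O_z,\mca O_z)=0$ and $\chi(\mca O_Y,\mca O_z)=1$. If $(a)$ fails, Proposition \ref{prop:exc} gives $r=q^2$ and exhibits each $F=\Phi(\mca O_z)$ as a subsheaf of colength one in $S^{\oplus q}$. So $F$ is not locally free. If $q>1$, the intersection of $F$ with one summand shows that $F$ is not $\mu$-stable. The last assertion follows from Proposition \ref{prop:points} applied to $T_S^{-1}\circ\Phi[1]$.
\end{proof}

The proviso on $r=1$ is necessary, since torsion free sheaves of rank one are $\mu$-stable.

\section{The second application}\label{sec:second}

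We return to arbitrary Picard number and reprove \cite[Theorem 6.7]{Kaw}. Choose $\omega=yL$ with $\omega^2=1$. For $x\in\bb R$ let $\sigma_x=(\mca A_x,Z_x)$ be the pair $\sigma_{(xL,\omega)}$. If $x$ is irrational, then $Z_x$ is not real on any Mukai vector of nonzero rank. So $\sigma_x\in V(X)$, and we write $\phi_x$ for its phases.

The next proposition contains \cite[Corollary 6.6]{Kaw}, where $v(E)^2=0$ is assumed. The idea of controlling phases by means of line bundles and other spherical objects also appears in \cite{Huy2}.

\begin{prop}\label{prop:always}
If $E\in D(X)$ is $\sigma_x$-stable for all irrational $x$, then $E\cong\mca O_p[k]$ for some $p\in X$ and $k\in\bb Z$.
\end{prop}

\begin{proof}
For every integer $n\ll0$, Serre vanishing gives $\Hom(L^n,E[i])=H^0(X,H^i(E)\otimes L^{-n})$, and this is nonzero for some $i$. We claim that $Z_n(E)$ is real for such $n$. After a shift we may assume $i=0$. By Serre duality there are then nonzero maps $L^n\to E$ and $E\to L^n[2]$.

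By Theorem \ref{thm:main}, $L^n$ is $\sigma_x$-stable for all irrational $x$ near $n$, on either side. For these $x$ we get
\begin{equation}\label{eq:sandwich}
\phi_x(L^n)\le\phi_x(E)\le\phi_x(L^n)+2.
\end{equation}
We have $Z_n(L^n)=-1/2$, while $L^n\in\mca A_x$ for $x<n$ and $L^n\in\mca A_x[-1]$ for $x>n$. So $\phi_x(L^n)$ tends to $1$ as $x\uparrow n$ and to $-1$ as $x\downarrow n$.

Suppose that $Z_n(E)$ is not real. Its argument is then $\pi\psi$ with $0<|\psi|<1$. By (\ref{eq:sandwich}), $\phi_x(E)$ tends to $\psi+2$ as $x\uparrow n$ and to $\psi$ as $x\downarrow n$. With $j=\lfloor\psi\rfloor$, it follows that $E$ lies in $\mca A_x[j+2]$ for some $x$ and in $\mca A_{x'}[j]$ for some $x'$. This is impossible, since objects of these two categories have their cohomology sheaves in disjoint sets of degrees. The claim is proved.

Thus $\delta_EL=nr_EL^2$ for all $n\ll0$, which gives $r_E=\delta_EL=0$. Fix an irrational $x$, take $\beta=xL$, and shift $E$ into $\mca A_x$. From $d_E=0$ and $d_{H^{-1}(E)}\le0\le d_{H^0(E)}$ we see that both cohomology sheaves have $d=0$. As $x$ is irrational, both have rank $0$. So $H^{-1}(E)=0$ and $E$ is a sheaf of finite length. It contains some $\mca O_p$ as a subobject of the same phase, and stability gives $E=\mca O_p$.
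\end{proof}

An equivalence $\Phi$ acts on stability conditions by $\Phi_*(\mca A,Z)=(\Phi(\mca A),Z\circ\Phi^{-1})$.

\begin{thm}\label{thm:equiv}
Let $\Phi:D(Y)\to D(X)$ be an equivalence, where $X$ and $Y$ are projective K3 surfaces, and suppose that $\Phi_*U(Y)=U(X)$. Then $\Phi\cong M\otimes f_*(-)[k]$ for a line bundle $M$ on $X$, an isomorphism $f:Y\to X$ and an integer $k$.
\end{thm}

\begin{proof}
For irrational $x$ we have $\sigma_x\in\Phi_*U(Y)$, so the objects $\Phi(\mca O_z)$, $z\in Y$, are $\sigma_x$-stable with a common phase. By Proposition \ref{prop:always} each has the form $\mca O_p[k]$. The common phase is $k+1$, so $k$ does not depend on $z$. Now apply Proposition \ref{prop:points} to $\Phi[-k]$.
\end{proof}

\end{document}
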